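# On the minimal order in the solution of the disturbance decoupling problem by output feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric control theory decides by linear algebra whether a plant of order $n$ can be disturbance decoupled by dynamic output feedback, and it provides a compensator of order $n$. It does not tell how small the compensator can be, nor whether a static gain suffices. We show that the static problem is complete for the existential theory of the reals, and hence NP-hard, even with two control inputs and no stability requirement. Our main result is that, for an absolute constant $c>0$, it is equally hard to distinguish the plants that a static gain decouples with stability from those for which every decoupling compensator has order at least $cn$. This is optimal up to the value of $c$: when a static solution exists, a decoupling compensator of order at most $n/2$ can be found in polynomial time. The same algorithm attains the minimal order, well-posedness included, for plants with one control input or one measurement. With two of each, the minimal order is NP-hard to compute.

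## I. Introduction

The disturbance decoupling problem (DDP) has accompanied the geometric approach since the work of Basile and Marro [1] and of Wonham and Morse [2]. The case of dynamic output feedback was solved by Schumacher [3], and internal stability was added in [4], [5]. Plants with direct feedthrough were treated in [6]. For such plants, Padula and Ntogramatzidis [7] showed that well-posedness can be tested separately from stability, and obtained a solution based on self bounded and self hidden subspaces, which are computable in finite arithmetic. The existence of a decoupling compensator is therefore well understood.

The same cannot be said of its order. For a strictly proper plant, the minimal order is the least value of $\dim\mathcal V-\dim\mathcal S$ over the pairs with $\operatorname{im}H\subseteq\mathcal S\subseteq\mathcal V\subseteq\ker E$, where $\mathcal S$ is conditioned invariant and $\mathcal V$ is controlled invariant [3]. In particular, as Hamano and Furuta proved in 1975, a static gain exists exactly when one subspace can play both roles [8]. These characterizations are not constructive, because the subspaces that are invariant in both senses are closed under neither addition nor intersection.

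Constructive answers are known in special cases. The static problem has been solved under invertibility or related assumptions [9]–[12], and a version for networks, with subspaces spanned by sets of nodes, is solved in [13]. The one-sided minimal design problem was solved in [14], [15]. To our knowledge, neither an efficient algorithm nor a hardness result was available for general plants.

Much more is known about stabilization. Hardness under bounds on the gain was proved in [16]. Unconstrained static stabilization has recently been shown to be NP-hard [17]–[19], and Liu [20] proved that it is complete for the existential theory of the reals, $\exists\mathbb R$. Taking a zero disturbance transfers these results to the static DDP with stability. This transfer says nothing about decoupling itself, or about plants that are already stable.

In this paper we determine the complexity of the static and minimal order problems.

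- A polynomial-time algorithm produces a well-posed decoupling compensator of order at most $(n+\nu)/2$, where $\nu$ is the minimal order. It is exact if the control channel is left invertible or the disturbance channel is right invertible (Theorem 1).
- The static problem is $\exists\mathbb R$-complete with two control inputs, one disturbance and one controlled output (Theorem 2).
- The minimal order is NP-hard to compute even if, in addition, there are only two measurements (Theorem 3).
- It is $\exists\mathbb R$-hard to distinguish order zero from order at least $cn$ (Theorem 4).

All the hardness results hold with and without the stability requirement, for stable, strictly proper plants that satisfy the solvability conditions of [7]. Thus, unless $\mathrm P=\mathrm{NP}$, no efficient synthesis improves on the order of the classical compensator by more than a constant factor in the worst case, even on plants that need no dynamics at all. The proof of Theorem 4 uses Stade's PCP theorem for $\exists\mathbb R$ [21]. For NP-hardness alone, the classical PCP theorem [22] is enough.

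**Notation.** We write $\mathbb F=\mathbb R(\lambda)$ for the field of real rational functions. The stability region $\mathbb C_g$ is the open left half-plane in continuous time and the open unit disc in discrete time, and $\mathcal D$ is correspondingly the derivative or the forward shift. Orthogonal complements in $\mathbb F^k$ refer to the bilinear form $v^\top v'$. The Frobenius norm is $\|\cdot\|_F$ and the spectral norm is $\|\cdot\|$.

## II. Problem Statements

The plant and the compensator are

$$
\Sigma:\ \begin{cases}\mathcal Dx=Ax+Bu+Hw\\ y=Cx+D_yu+G_yw\\ z=Ex+D_zu+G_zw,\end{cases}
\qquad
\Sigma_C:\ \begin{cases}\mathcal Dx_c=A_cx_c+B_cy\\ u=C_cx_c+D_cy.\end{cases}
$$

The vectors $x,u,w,y,z,x_c$ have dimensions $n,m,q,p,r,s$, respectively. The interconnection is *well posed* if $I-D_yD_c$ is non-singular. Let $T_{zw},T_{zu},T_{yw},T_{yu}$ be the transfer matrices of $\Sigma$, and let $K$ be that of $\Sigma_C$. The closed-loop transfer matrix is

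$$G_{z,w}=T_{zw}+T_{zu}K(I-T_{yu}K)^{-1}T_{yw}.\tag{1}$$

We say that $\Sigma_C$ *decouples* $\Sigma$ if the interconnection is well posed and $G_{z,w}=0$. It decouples *with stability* if, moreover, the closed-loop state matrix $\widehat A$ has its spectrum in $\mathbb C_g$. The least orders of such compensators are denoted by $\nu$ and $\nu_g$, with the value $\infty$ if there are none. Clearly $\nu\le\nu_g$, and each of them is at most $n$ when finite [7].

The plant matrices are rational and encoded in binary. The compensator may have arbitrary real entries.

**Problem 1** [DDP by Static Output Feedback]. Given $\Sigma$, decide whether $\nu=0$. In the version with stability, decide whether $\nu_g=0$.

**Problem 2** [Minimal Order DDP]. Given $\Sigma$ and $s\le n$, decide whether $\nu\le s$. In the version with stability, decide whether $\nu_g\le s$.

We call $\Sigma$ *tame* if its four feedthrough matrices are zero, the spectrum of $A$ lies in $\mathbb C_g$, and $\nu_g<\infty$. For a tame plant, only the order of the compensator is in question.

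## III. Background

### A. Rational subspaces

Every subspace $\mathcal L\subseteq\mathbb F^k$ has a minimal polynomial basis. The sum of the degrees of its vectors is denoted by $\deg\mathcal L$. The *leading vector* of a nonzero polynomial vector is its coefficient of highest degree. We use the following standard facts [15].

**(F1)** The leading vectors of a minimal basis are independent. Let $\mathcal L_j\subseteq\mathbb R^k$ be the span of those that belong to basis vectors of degree at most $j$, and let $\mathcal L_\infty$ be the span of all of them. The nonzero elements of $\mathcal L_j$ are exactly the leading vectors of the polynomial vectors of $\mathcal L$ of degree at most $j$. For large $t$, the polynomial vectors of $\mathcal L$ of degree less than $t$ form a real space of dimension $t\dim\mathcal L-\deg\mathcal L$.

**(F2)** If $\mathcal L$ is spanned by polynomial vectors with independent leading vectors, then these leading vectors span $\mathcal L_\infty$, and $\deg\mathcal L$ is at most the sum of the degrees.

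**(F3)** We have $\deg\mathcal L^\perp=\deg\mathcal L$ and $(\mathcal L^\perp)_\infty=(\mathcal L_\infty)^\perp$.

**(F4)** A $p$-dimensional subspace $\mathcal K\subseteq\mathbb F^{m+p}$ is the graph $\{(Ky,y)\}$ of a proper matrix $K$ if and only if $\mathcal K_\infty\cap(\mathbb R^m\oplus0)=0$. In this case $\mathcal K_\infty$ is the graph of $K(\infty)$, and $\deg\mathcal K$ is the McMillan degree of $K$.

**Lemma 1.** *For all subspaces $\mathcal L,\mathcal M\subseteq\mathbb F^k$,*

$$\deg(\mathcal L\cap\mathcal M)+\deg(\mathcal L+\mathcal M)\le\deg\mathcal L+\deg\mathcal M .$$

*Proof:* Let $\mathcal L[t]$ be the space of polynomial vectors of $\mathcal L$ of degree less than $t$. Then $\mathcal L[t]\cap\mathcal M[t]=(\mathcal L\cap\mathcal M)[t]$ and $\mathcal L[t]+\mathcal M[t]\subseteq(\mathcal L+\mathcal M)[t]$. Compare dimensions for large $t$ using (F1). ∎

In particular, the degree does not increase when we intersect with a constant subspace or add one. Hence it does not increase when we project onto a subset of the coordinates.

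### B. Complexity

The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the real solvability of a system of polynomial equations and inequalities with integer coefficients. It contains NP, and the real solvability of systems of quadratic equations is complete for it [23].

**Lemma 2.** *Both versions of Problems 1 and 2 belong to $\exists\mathbb R$.*

*Proof:* By adding disconnected stable states, we may ask for order exactly $s$. Take as unknowns the compensator matrices, the inverse of $I-D_yD_c$, the closed-loop matrices $\widehat A,\widehat H,\widehat C,\widehat G$, and all intermediate products. Decoupling means that $\widehat G=0$ and $\widehat C\widehat A^i\widehat H=0$ for $0\le i<n+s$. Stability means that the Lyapunov equation of $\widehat A$ with right-hand side $-I$ has a solution of the form $LL^\top$. These are polynomially many quadratic equations. ∎

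For Theorem 4 we need a gap version of quadratic solvability. Consider $L$ equations in $\xi_1,\dots,\xi_N$, with integer coefficients, of the form

$$a_l\,\xi_{i_1(l)}\xi_{i_2(l)}+b_{l0}+\sum_{k=1}^3b_{lk}\,\xi_{i_k(l)}=0,\qquad l=1,\dots,L.\tag{2}$$

The three indices in an equation need not be distinct.

**Lemma 3.** *There is $\theta>0$ such that it is $\exists\mathbb R$-hard to distinguish the systems (2) that have a real solution from those in which every real assignment violates at least $\theta L$ equations.*

*Proof:* Consider lists of constraints of the forms $\xi=1$, $\xi\xi'=1$ and $\xi+\xi'=\xi''$, with variables in $[1/2,2]$. Theorem 1 of [21] states that, for some $\theta_0>0$, it is $\exists\mathbb R$-hard to distinguish the satisfiable lists from those in which every assignment violates at least a fraction $\theta_0$ of the constraints.

For each constraint and each variable $\xi$ in it, introduce new variables $t,t'$ and the equations $t^2=t'$ and $(2\xi-1)(2-\xi)=t'$. Each constraint becomes a group of at most seven equations of the form (2), and satisfiability is preserved. Given any real assignment, replace by $1$ the values of the original variables that lie outside $[1/2,2]$. Every constraint whose whole group was satisfied still holds. Hence $\theta=\theta_0/7$ has the required property. ∎

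**Remark 1.** The NP-hardness in Lemma 3 follows from the gap version of 3-SAT [22] alone. Replace each clause by $(\xi-e)(\xi'-e')=t$ and $t(\xi''-e'')=0$. Here $t$ is new, and $e,e',e''$ equal $1$ for positive literals and $0$ for negative ones. A variable is read as true when its value is $1$.

## IV. Dual Bounds on the Minimal Order

In this section the feedthrough matrices are arbitrary. By (1), decoupling is possible only if

$$\ker T_{yw}\subseteq\ker T_{zw},\qquad \operatorname{im}T_{zw}\subseteq\operatorname{im}T_{zu}\tag{3}$$

over $\mathbb F$, and we assume these inclusions. Let $\rho=\operatorname{rank}T_{yw}$ and $\rho'=\operatorname{rank}T_{zu}$, and define

$$\mathcal N=\{(u,\;T_{yw}w+T_{yu}u)\;:\;T_{zw}w+T_{zu}u=0\}\subseteq\mathbb F^{m+p}.$$

This subspace is obtained from the graph of the plant by intersecting with $\{z=0\}$ and projecting onto $(u,y)$. Therefore $\deg\mathcal N\le n$.

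By (3), the pairs $(w,u)$ in the definition of $\mathcal N$ form a space of dimension $q+m-\rho'$. Those mapped to zero form $\ker T_{yw}\oplus0$. Thus $\dim\mathcal N=m+\rho-\rho'$.

**Lemma 4.** *Let $\Sigma_C$ give a well-posed interconnection, and let $\mathcal K$ be the graph of $K$. Then*

$$\dim(\mathcal K\cap\mathcal N)\le\rho,\qquad\dim(\mathcal K^\perp\cap\mathcal N^\perp)\le\rho',$$

*and equality in either relation is equivalent to $G_{z,w}=0$.*

*Proof:* Let $\mathcal B=\{(u,y):y-T_{yu}u\in\operatorname{im}T_{yw}\}$, which contains $\mathcal N$. The pairs $(u,y)$ that occur in the closed loop form $\mathcal K\cap\mathcal B$. This space has dimension $\rho$, because $I-T_{yu}K$ is invertible. By (3), a pair in $\mathcal B$ determines $z$, and it gives $z=0$ exactly when it lies in $\mathcal N$. Hence $G_{z,w}=0$ if and only if $\mathcal K\cap\mathcal N=\mathcal K\cap\mathcal B$. Finally,

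$$\dim(\mathcal K^\perp\cap\mathcal N^\perp)=m+p-\dim(\mathcal K+\mathcal N)=\rho'-\rho+\dim(\mathcal K\cap\mathcal N).\qquad∎$$

Let $\mathcal P_0=\mathbb R^m\oplus0$ and $\mathcal P_1=\{(u,D_yu):u\in\mathbb R^m\}$. Call $\mathcal L\subseteq\mathbb F^{m+p}$ *admissible* if $\mathcal L_\infty$ meets both $\mathcal P_0$ and $\mathcal P_1$ trivially. By (F4), the admissible subspaces of dimension $p$ are the graphs of the proper compensators that give a well-posed interconnection. Define

$$d_i=\min\{j\ge0:\ \dim(\mathcal N_j+\mathcal P_k)\ge m+i\ \text{ for }k=0,1\},\qquad \ell=\sum_{i=1}^{\rho}d_i,$$

with $\min\emptyset=\infty$. Define $\ell'$ in the same way, with $(\mathcal N^\perp,\mathcal P_0^\perp,\mathcal P_1^\perp,p,\rho')$ in place of $(\mathcal N,\mathcal P_0,\mathcal P_1,m,\rho)$.

**Theorem 1.** *Under (3), the numbers $\nu,\ell,\ell'$ are all finite or all infinite. If they are finite, then*

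$$\ell+\ell'-\deg\mathcal N\le\nu\le\min(\ell,\ell'),\tag{4}$$

*and a decoupling compensator of order at most $\min(\ell,\ell')\le(n+\nu)/2$ can be computed in polynomial time. If $T_{yw}$ is right invertible then $\nu=\ell$, and if $T_{zu}$ is left invertible then $\nu=\ell'$.*

*Proof:* Suppose that $\ell<\infty$. For $i=1,\dots,\rho$, choose $v_i\in\mathcal N_{d_i}$ outside the two subspaces $\mathcal P_k+\operatorname{span}\{v_1,\dots,v_{i-1}\}$. By the definition of $d_i$, neither of them contains $\mathcal N_{d_i}$. If $v\in\mathcal N_{d_i}$ avoids the first and $v'\in\mathcal N_{d_i}$ avoids the second, then one of $v,v',v+v'$ avoids both. Choose $v_{\rho+1},\dots,v_p\in\mathbb R^{m+p}$ by the same rule.

For $i\le\rho$, take a polynomial vector of $\mathcal N$ of degree at most $d_i$ with leading vector $v_i$. Let $\mathcal K$ be spanned by these vectors and by the constant vectors $v_{\rho+1},\dots,v_p$. By (F2), $\mathcal K$ is admissible and $\deg\mathcal K\le\ell$. By Lemma 4 it is the graph of a decoupling compensator, so $\nu\le\ell$.

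By (F3), a $p$-dimensional $\mathcal K$ is admissible if and only if $(\mathcal K^\perp)_\infty$ meets both $\mathcal P_k^\perp$ trivially. The same construction, applied to $\mathcal K^\perp$, gives $\nu\le\ell'$. The minimal bases involved have degree at most $n$, so every step is rational linear algebra of polynomial size.

Conversely, let $\mathcal K$ be the graph of a decoupling compensator of order $\nu$. Then $\mathcal K\cap\mathcal N$ is admissible and has dimension $\rho$. Let $e_1\le\dots\le e_\rho$ be the degrees in a minimal basis of it. The first $i$ leading vectors lie in $\mathcal N_{e_i}$ and are independent modulo each $\mathcal P_k$, so $d_i\le e_i$. This gives the first of the inequalities

$$\ell\le\deg(\mathcal K\cap\mathcal N),\qquad \ell'\le\deg(\mathcal K^\perp\cap\mathcal N^\perp)=\deg(\mathcal K+\mathcal N),$$

and the second is dual. Lemma 1 now yields (4), and hence $2\min(\ell,\ell')\le n+\nu$.

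If $\rho=p$, then $\mathcal K\cap\mathcal N=\mathcal K$, so $\ell\le\nu$. The case $\rho'=m$ is dual. ∎

**Corollary 1.** *Without the stability requirement, Problems 1 and 2 are solvable in polynomial time when $m=1$ or $p=1$.*

*Proof:* First test (3). If $m=1$, then $T_{zu}$ is left invertible or zero. In the latter case (3) gives $T_{zw}=0$, and so $\nu=0$. The case $p=1$ is dual. ∎

**Remark 2.** For $D_y=0$, the two exact cases of Theorem 1 amount to the minimal design problem of [14], [15]. The subspace $\mathcal P_1$ accounts for well-posedness.

## V. The Complexity of Problem 1

To treat both time domains together, let $\alpha=-1$ in continuous time and $\alpha=0$ in discrete time, and put

$$\tau=\frac1{\lambda-\alpha}.$$

A rational function is proper if it has no pole at $\tau=0$. Every $\lambda\notin\mathbb C_g$ satisfies $|\tau|\le1$.

All our plants have a partitioned input $u=(u_1,u_2)$ and the form

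$$y=f\,w+g\,u_1,\qquad z=\tau\,(u_2+f_0\,w+g_0\,u_1),\tag{5}$$

where $f,g,f_0,g_0$ vanish at $\tau=0$. They are strictly proper, so every interconnection is well posed. If $u_1=K_1y$ and $u_2=K_2y$, then

$$G_{z,w}=\tau\big[K_2f+f_0+(K_2g+g_0)(I-K_1g)^{-1}K_1f\big],\tag{6}$$

$$\det(\lambda I-\widehat A)=\det(\lambda I-A)\,\det(\lambda I-A_c)\,\det(I-K_1g).\tag{7}$$

For a compensator of order $s$, put $\Delta(\tau)=\det(I-\tau(A_c-\alpha I))$, so that $\Delta(0)=1$ and $\deg\Delta\le s$. The characteristic polynomial of $A_c$ is a common denominator of the minors of $K$, and these minors are proper. Therefore

$$\Delta\cdot(\text{any minor of }K)\ \text{ is a polynomial in }\tau\text{ of degree at most }s.\tag{8}$$

**Theorem 2.** *Both versions of Problem 1 are $\exists\mathbb R$-complete, and they remain hard for tame plants with $m=2$ and $q=r=1$. For these plants and every fixed $\varepsilon\in(0,1)$, it is $\exists\mathbb R$-hard to distinguish $\nu_g=0$ from $\nu\ge n^{1-\varepsilon}$.*

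*Proof:* Write a system of quadratic equations as

$$\xi^\top Q_k\,\xi=0\ \text{ for all }k,\qquad \xi=(\xi_0,\dots,\xi_N)^\top,\quad\xi_0=1,\tag{9}$$

with rational symmetric matrices $Q_k$. Let $\mathcal A$ be the affine space of the symmetric matrices $S=(S_{ij})_{i,j=0}^N$ such that $S_{00}=1$ and $\operatorname{tr}(Q_kS)=0$ for all $k$. If $\mathcal A$ is empty, then (9) has no solution, and we replace it by $\xi_1^2+\xi_0^2=0$. Compute a rational point $S^0\in\mathcal A$ and a rational basis $S^1,\dots,S^h$ of the direction space $\mathcal A_0$ of $\mathcal A$.

*The plant.* Put $d=N+1$ and $e=d^2$, and define

$$a_S=\sum_{i,j=0}^NS_{ij}\,\tau^{e+jd+i+1},\qquad b_S=\sum_{j=0}^NS_{0j}\,\tau^{e+jd}.$$

The exponents in $a_S$ are distinct and lie in $[e+1,2e]$. Consider the plant

$$
\begin{aligned}
y_i&=\tau^{i+1}w, && i=0,\dots,N,\\
y_{N+l}&=a_{S^l}\,w-b_{S^l}\,u_1, && l=1,\dots,h,\\
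z&=\tau\,(u_2+a_{S^0}\,w-b_{S^0}\,u_1).
\end{aligned}
$$

Realize it with two chains of $2e$ blocks $\tau$, driven by $w$ and by $u_1$, and one further state for $z$. All the eigenvalues of $A$ equal $\alpha$. By (6) and (7), the compensator $u_1=0$, $u_2=-(a_{S^0}/\tau)\,y_0$ decouples with stability. Hence the plant is tame.

*Static gains.* Let $\xi,\eta\in\mathbb R^d$ be the first $d$ entries of the rows $K_1,K_2$ of a static gain. Write $\xi(\tau)=\sum_i\xi_i\tau^{i+1}$, and define $\eta(\tau)$ likewise. The remaining entries of $K_1$ are the coordinates of an arbitrary $S'\in\mathcal A_0$. Those of $K_2$ are the coordinates of $S-S^0$, for an arbitrary $S\in\mathcal A$. By (6), the gain decouples if and only if

$$\big(\eta(\tau)+a_S\big)(1+b_{S'})=b_S\,\big(\xi(\tau)+a_{S'}\big).\tag{10}$$

Suppose that (10) holds. Apart from $\eta(\tau)$, which has degree at most $d\le e$, every term is divisible by $\tau^{e+1}$. Thus $\eta=0$. The polynomials $a_S$ and $b_S\,\xi(\tau)$ have degree at most $2e$, whereas $a_Sb_{S'}$ and $b_Sa_{S'}$ are divisible by $\tau^{2e+1}$. Consequently

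$$a_S=b_S\,\xi(\tau),\qquad a_Sb_{S'}=b_Sa_{S'}.$$

The first identity says that $S_{ij}=\xi_iS_{0j}$. Since $S$ is symmetric and $S_{00}=1$, we obtain $\xi_0=1$ and $S=\xi\xi^\top$. Hence $\xi$ solves (9).

Since $b_S\ne0$, the second identity gives $S'_{ij}=\xi_iS'_{0j}$. From $S'_{00}=0$ we get $S'_{i0}=0$ for all $i$, and then symmetry gives $S'=0$.

Conversely, if $\xi$ solves (9), then $\eta=0$, $S=\xi\xi^\top$ and $S'=0$ satisfy (10). For this gain $K_1g=0$, so the closed loop is stable by (7). Together with Lemma 2, this proves the first assertion.

*The gap.* Replace $\tau$ by $\tau^D$ in $f,g,f_0,g_0$. The new plant is tame, has order $n=4eD+1$, and has the same static solutions, which are again stabilizing. Suppose that a compensator of order $s<D/2$ decouples it. Then

$$(K_2f+f_0)(1-K_1g)+(K_2g+g_0)K_1f=\sum_jP_j(K)\,\tau^{jD}=0,$$

where the $P_j$ are polynomials of degree at most two in the entries of $K$, with constant coefficients. Their common real zeros are the static solutions.

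By (8), each $\Delta^2P_j(K)$ is a polynomial in $\tau$ of degree at most $2s<D$. After multiplication by $\Delta^2$, the terms of the sum therefore involve disjoint sets of powers of $\tau$, and all of them vanish. Setting $\tau=0$ shows that $D_c$ is a static solution.

Hence, if (9) is unsolvable, then $\nu\ge D/2\ge n/(10e)$. The choice $D=(10e)^{\lceil1/\varepsilon\rceil}$ gives $\nu\ge n^{1-\varepsilon}$. ∎

**Remark 3.** The proof identifies the set of decoupling gains with the real solution set of (9). Using auxiliary variables for powers and for an isolating interval, one can force $\xi_1$ to equal any prescribed real algebraic number. Thus, for some rational plants, static solutions exist but none can be obtained by arithmetic operations and radicals, in contrast with the subspaces used in [7]. A related encoding of products in the coefficients of a polynomial is used for stabilization in [20].

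## VI. The Complexity of Problem 2

By Lemma 2 and Theorem 2, Problem 2 is $\exists\mathbb R$-complete. The plants of Theorem 2 have many measurements. We first show that NP-hardness already occurs in the smallest case not covered by Corollary 1.

**Theorem 3.** *Both versions of Problem 2 are NP-hard for tame plants with $m=p=2$ and $q=r=1$.*

*Proof:* We reduce from Partition [24]. Given positive rationals $a_1,\dots,a_N$, normalized to have sum $1/2$, the question is whether some subfamily has sum $1/4$. Put

$$\Pi=\prod_{i=1}^N(1-a_i\tau),\qquad\beta=\tfrac14\tau^{2N+5},\qquad\gamma=\frac{\tau^2\beta}{\beta^2-\Pi}.$$

For $|\tau|\le1$ we have $|\Pi|\ge1/2$ and $|\beta|\le1/4$, so $|\gamma|\le4/7$. Therefore the plant

$$y_1=\tau w,\qquad y_2=\gamma\,(u_1-\beta y_1),\qquad z=\tau\,(u_2+\tau^2\beta y_1+\beta y_2)$$

has a stable realization of order $O(N)$, computable in polynomial time. It is of the form (5). By (6), a compensator $K=(k_{ij})$ decouples if and only if

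$$(k_{21}+\tau^2\beta)(1-\gamma k_{12})+\gamma\,(k_{22}+\beta)(k_{11}-\beta)=0.$$

After multiplication by $\beta^2-\Pi$, this becomes

$$-\Pi k_{21}+\beta\,\tau^2(\det K-\Pi)+\beta^2\big(k_{21}+\tau^2(k_{11}-k_{22})-\tau^4k_{12}\big)=0.\tag{11}$$

One solution has $k_{21}=\gamma\Pi$ and all other entries zero. It is stabilizing by (7), so the plant is tame.

Suppose that $\sum_{i\in I}a_i=1/4$. Take

$$k_{11}=\prod_{i\in I}(1-a_i\tau),\qquad k_{22}=\prod_{i\notin I}(1-a_i\tau),\qquad k_{12}=\frac{k_{11}-k_{22}}{\tau^2},\qquad k_{21}=0.$$

These are polynomials in $\tau$, and they satisfy (11). The least common denominator of the minors of $K$ is $(\lambda-\alpha)^N$. Hence $K$ has a stable realization of order $N$.

On $|\tau|\le1$ we have $|k_{ii}-1|\le\exp(1/4)-1<1/2$. The maximum principle gives $|k_{12}|<1$ there, so $1-K_1g=1-k_{12}\gamma$ has no zero in this disc. By (7), $\nu_g\le N$.

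Conversely, suppose that a compensator of order at most $N$ satisfies (11). Multiplication by $\Delta$ gives an identity $c_0+c_1\beta+c_2\beta^2=0$ in which, by (8), each $c_i$ is a polynomial of degree less than $2N+5$. Therefore $c_0=c_1=c_2=0$, that is,

$$k_{21}=0,\qquad k_{11}k_{22}=\Pi,\qquad k_{11}-k_{22}=\tau^2k_{12}.$$

By (8), the polynomial $\Delta\det K=\Delta\Pi$ has degree at most $N$. Hence $\Delta=1$, and all the entries of $K$ are polynomials. It follows that, for some set $I$ and some real $\sigma\ne0$,

$$k_{11}=\sigma\prod_{i\in I}(1-a_i\tau),\qquad k_{22}=\sigma^{-1}\prod_{i\notin I}(1-a_i\tau).$$

The congruence $k_{11}\equiv k_{22}$ modulo $\tau^2$ now gives $\sigma=\sigma^{-1}$ and $\sum_{i\in I}a_i=\sum_{i\notin I}a_i$. ∎

We turn to the main result. As we shall see, the feedthrough matrix of a decoupling compensator of order $s$ satisfies any fixed number of the static decoupling equations up to errors of rank $O(s)$. We therefore need to encode (2) in a fixed number of matrix equations that tolerate errors of small rank. The following lemma, proved in the Appendix, makes this possible.

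**Lemma 5.** *There is an absolute constant $\kappa$ with the following property. Let $p_1,\dots,p_N$ be distinct primes, and put $\mu_i=p_i^2+p_i$ and $M=\sum_i\mu_i$. One can compute, in time polynomial in $M$, six block diagonal integer matrices $U_1,\dots,U_6$, with blocks of sizes $\mu_1,\dots,\mu_N$, such that for every $X\in\mathbb R^{M\times M}$ there is a real matrix $\Lambda=\operatorname{diag}(\xi_1I_{\mu_1},\dots,\xi_NI_{\mu_N})$ satisfying*

$$\operatorname{rank}(X-\Lambda)\le4\kappa\sum_{j=1}^6\operatorname{rank}(XU_j-U_jX).$$

**Theorem 4.** *There is an absolute constant $c>0$ such that it is $\exists\mathbb R$-hard to distinguish between the following two cases for a tame plant of order $n$:*

**(A)** *a static gain decouples the plant with stability;*

**(B)** *every decoupling compensator, stabilizing or not, has order at least $cn$.*

*Proof:* Take an instance of the gap problem of Lemma 3. Let $o_i$ be the number of pairs $(l,k)$ with $i_k(l)=i$. We may assume that $o_i\ge1$ for all $i$. Note that $\sum_io_i=3L$.

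*Step 1: one matrix equation.* Let $d$ be a sufficiently large constant multiple of $N^4$. By Chebyshev's estimates, each interval $[\sqrt{o_id},\,2\sqrt{o_id}\,]$ contains at least $N$ primes. We can therefore choose distinct primes $p_i$, one from each interval. In the notation of Lemma 5,

$$o_id\le\mu_i\le6\,o_id,\qquad M\le18\,Ld.\tag{12}$$

Assign to each pair $(l,k)$ a set of $d$ coordinates of $\mathbb R^M$ inside block $i_k(l)$, with disjoint sets for different pairs. This is possible by (12). For $k=1,2,3$, let $R_k\in\mathbb R^{Ld\times M}$ select the coordinates assigned to $(1,k),\dots,(L,k)$, in this order. Then $R_kR_k^\top=I$, and for $\Lambda=\operatorname{diag}(\xi_iI_{\mu_i})$ we have

$$R_k\Lambda=\Lambda_kR_k,\qquad\Lambda_k=\operatorname{diag}\big(\xi_{i_k(l)}I_d\big)_{l=1}^L .$$

Let $\mathbf a=\operatorname{diag}(a_lI_d)_{l=1}^L$ and $\mathbf b_k=\operatorname{diag}(b_{lk}I_d)_{l=1}^L$. Define the $M\times M$ matrices

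$$
\begin{gathered}
P_0=R_2^\top\mathbf aR_1,\qquad Q_0=R_1^\top R_2,\qquad Q_4=R_2^\top\mathbf b_0R_2,\\
P_k=R_2^\top\mathbf b_kR_k,\qquad Q_k=R_k^\top R_2\qquad(k=1,2,3),
\end{gathered}
$$

and put

$$\Phi(X)=P_0XQ_0X+\sum_{k=1}^3P_kXQ_k+Q_4 .$$

Then

$$\Phi(\Lambda)=R_2^\top\Big(\mathbf a\Lambda_1\Lambda_2+\mathbf b_0+\sum_{k=1}^3\mathbf b_k\Lambda_k\Big)R_2 .$$

The matrix in parentheses is diagonal, and it contains $d$ copies of the left-hand side of each equation (2). Hence

$$\operatorname{rank}\Phi(\Lambda)=d\cdot\#\{\text{equations violated by }\xi\}.\tag{13}$$

*Step 2: twelve bilinear equations.* Introduce a second unknown $Y=[\,Y_0\ \cdots\ Y_4\,]\in\mathbb R^{M\times5M}$. Let $\mathcal E_0,\dots,\mathcal E_{11}$ be the twelve matrices

$$
\begin{gathered}
Y_k-P_kX\quad(k=0,\dots,3),\qquad Y_4-X,\\
Y_4U_j-U_jX\quad(j=1,\dots,6),\qquad Y_0Q_0X+\sum_{k=1}^3Y_kQ_k+Q_4 .
\end{gathered}\tag{14}
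$$

Each of them has the form

$$\mathcal E_j(X,Y)=Y(F_j+J_jX)+F_j'+J_j'X,$$

with integer matrices $F_j,J_j$ of size $5M\times M$ and $F_j',J_j'$ of size $M\times M$.

*Step 3: the plant.* Let $w,u_1,u_2,y_1,z$ have dimension $M$, let $y_2$ have dimension $5M$, and set

$$
\begin{aligned}
y_1&=\tau w,\\
y_2&=\sum_{j=0}^{11}\tau^{12+j}(F_jy_1+J_ju_1),\\
z&=\tau\Big(u_2+\sum_{j=0}^{11}\tau^{12+j}(F_j'y_1+J_j'u_1)\Big).
\end{aligned}
$$

Take as states $\tau w,\dots,\tau^{24}w$, then $\tau u_1,\dots,\tau^{23}u_1$, and $z$. This realization is computable in polynomial time, its order is $n=48M$, and all its eigenvalues equal $\alpha$. The compensator $u_1=0$, $u_2=-\sum_j\tau^{12+j}F_j'y_1$ decouples with stability, so the plant is tame.

Partition an arbitrary static gain as

$$\begin{bmatrix}u_1\\u_2\end{bmatrix}=\begin{bmatrix}X&K_{12}\\K_{21}&Y\end{bmatrix}\begin{bmatrix}y_1\\y_2\end{bmatrix},\tag{15}$$

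and expand the closed-loop transfer matrices in powers of $\tau$. Those from $w$ to $y_1$ and to $u_1$ are $O(\tau)$, so the one to $y_2$ is $O(\tau^{13})$. It follows that $u_1=(\tau X+O(\tau^{13}))\,w$. Substitution gives the closed-loop transfer matrix from $w$ to $z$:

$$G^0_{z,w}=\tau^2K_{21}+\sum_{j=0}^{11}\tau^{14+j}\,\mathcal E_j(X,Y)+O(\tau^{26}).\tag{16}$$

If $K_{12}=0$, the remainder is zero.

*Step 4: a solvable system gives (A).* Let $\xi$ solve (2). Take $X=\Lambda$, $Y_k=P_k\Lambda$ for $k\le3$, $Y_4=\Lambda$, $K_{12}=0$ and $K_{21}=0$. The matrix $\Lambda$ commutes with every $U_j$, and $\Phi(\Lambda)=0$ by (13). Thus all the matrices (14) vanish, and the gain decouples by (16). Since $K_1g=0$, the closed loop is stable by (7).

*Step 5: a system far from solvable gives (B).* Suppose that every assignment violates at least $\theta L$ equations. Let $\Sigma_C$ be a decoupling compensator of order $s$, and partition $D_c$ as in (15).

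In the closed loop, the compensator state is $x_c=\Xi(\tau)\,w$, where $\Xi=\sum_{i\ge1}\Xi_i\tau^i$ and $\Xi_i\in\mathbb R^{s\times M}$. Since $u=D_cy+C_cx_c$, we may regard $C_cx_c$ as an additive input to the loop closed by $D_c$. Hence

$$0=G_{z,w}=G^0_{z,w}+G^0_{z,u}\,C_c\,\Xi,$$

where $G^0_{z,u}$ is proper. If $v\in\ker\Xi_1\cap\dots\cap\ker\Xi_{25}$, then $G^0_{z,w}\,v=O(\tau^{26})$, and (16) gives $\mathcal E_j(X,Y)\,v=0$ for every $j$. This intersection has codimension at most $25s$. Therefore every matrix in (14) has rank at most $\delta=25s$.

Eliminating $Y$ gives

$$\operatorname{rank}(XU_j-U_jX)\le2\delta,\qquad\operatorname{rank}\Phi(X)\le5\delta .$$

Lemma 5 provides a matrix $\Lambda=\operatorname{diag}(\xi_iI_{\mu_i})$ with $\operatorname{rank}(X-\Lambda)\le48\kappa\delta$. Since $X$ occurs five times in $\Phi(X)$,

$$\operatorname{rank}\Phi(\Lambda)\le\operatorname{rank}\Phi(X)+5\operatorname{rank}(X-\Lambda)\le25\,(5+240\kappa)\,s .$$

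On the other hand, (13) and (12) give

$$\operatorname{rank}\Phi(\Lambda)\ge\theta Ld\ge\frac{\theta M}{18}=\frac{\theta n}{864}.$$

Thus $s\ge cn$, with $c=\theta/\big(21600\,(5+240\kappa)\big)$. ∎

**Corollary 2.** *Unless $\mathrm P=\exists\mathbb R$, which would imply $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm does either of the following:*

**(i)** *estimate $\nu$, or $\nu_g$, for every tame plant with an error smaller than $cn/2$;*

**(ii)** *return a decoupling compensator with rational entries and order less than $cn$ for every tame plant with $\nu_g=0$.*

*Proof:* An algorithm as in (i) separates (A) from (B). An algorithm as in (ii) does so too: run it within its time bound, and check its output in polynomial time. The check succeeds in case (A) and fails in case (B). ∎

**Remark 4.** In case (A), Theorem 1 produces a decoupling compensator of order at most $n/2$. Hence Theorem 4 cannot hold with $c>1/2$, unless $\mathrm P=\exists\mathbb R$.

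## Concluding Remarks

The existence of a decoupling compensator is a question of linear algebra. We have shown that the existence of a static one is as hard as the real solvability of arbitrary polynomial systems, and that the hardness persists when a number of compensator states proportional to $n$ is allowed. In geometric terms, unless $\mathrm P=\mathrm{NP}$, no polynomial-time construction of extremal, self bounded or self hidden subspaces can decide the condition of Hamano and Furuta, or minimize $\dim\mathcal V-\dim\mathcal S$ up to an error $o(n)$.

Our constant $c$ is small, and its best value remains open. We also do not know whether the bound $n/2$ can be achieved efficiently when stability is required.

## Appendix: Proof of Lemma 5

Let $g_1,\dots,g_6$ be the elementary matrices $I+e_ie_j^\top$, $i\ne j$, which generate $\mathrm{SL}_3(\mathbb Z)$. This group has Kazhdan's property (T) [25]. That is, there is a constant $\kappa$ such that, for every orthogonal representation $\pi$ and every vector $v$,

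$$\|v-\bar v\|^2\le\kappa\sum_{j=1}^6\|\pi(g_j)v-v\|^2,\tag{17}$$

where $\bar v$ is the orthogonal projection of $v$ onto the invariant vectors.

For two subspaces of $\mathbb R^k$, put

$$\operatorname{dist}(\Gamma,\Gamma')=\dim\Gamma+\dim\Gamma'-2\dim(\Gamma\cap\Gamma').$$

Their orthogonal projectors satisfy $\|P-P'\|_F^2\le\operatorname{dist}(\Gamma,\Gamma')$, because $\operatorname{tr}(PP')\ge\dim(\Gamma\cap\Gamma')$.

In the next proof, the application of (17) to projectors follows the construction of dimension expanders by Lubotzky and Zelmanov [26]. The passage from norms to dimensions is a descent argument in the manner of Kempf and Ness [27].

**Lemma 6.** *Let $\pi$ be an orthogonal representation of $\mathrm{SL}_3(\mathbb Z)$ on $\mathbb R^k$ with finite image. Let $\Gamma$ be a subspace, and put $\delta=\sum_j\operatorname{dist}(\Gamma,\pi(g_j)\Gamma)$. Then there is a $\pi$-invariant subspace $\mathcal W$ with $\operatorname{dist}(\Gamma,\mathcal W)\le2\kappa\delta$.*

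*Proof:* We may assume that $\Gamma\neq0$. Let $\mathcal C$ be the algebra of the matrices that commute with $\pi$. It is closed under transposition. Put $b=k/2-2\kappa\delta$.

*A descent direction.* Let $S\in\mathcal C$ be invertible, and let $P$ be the orthogonal projector onto $S\Gamma$. The subspace $S\Gamma$ has the same value of $\delta$ as $\Gamma$. Let $Z$ be the average of the conjugates of $P$ over the image of $\pi$. Then $Z$ is the orthogonal projection of $P$ onto $\mathcal C$, and it is symmetric with eigenvalues $z_i\in[0,1]$. Applying (17) to the action by conjugation gives

$$\sum_iz_i(1-z_i)=\|P\|_F^2-\|Z\|_F^2=\|P-Z\|_F^2\le\kappa\delta .$$

Let $R\in\mathcal C$ be the symmetric matrix equal to $I$ on the eigenspaces of $Z$ with $z_i>1/2$, and to $-I$ on the others. Since $\min(z,1-z)\le2z(1-z)$ on $[0,1]$,

$$\operatorname{tr}\big(R(P-\tfrac12I)\big)=\operatorname{tr}\big(R(Z-\tfrac12I)\big)=\frac k2-\sum_i\min(z_i,1-z_i)\ge b.\tag{18}$$

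*The descent.* Let $Q$ be an orthonormal basis matrix of $\Gamma$, and define

$$\varphi(S)=\tfrac12\log\det(Q^\top S^\top SQ)-\tfrac12\log|\det S| .$$

Let $Q'$ be an orthonormal basis matrix of $S\Gamma$, and let $0<\eta\le1/2$. We have $e^{-2\eta R}\preceq I-2\eta R+4\eta^2I$, and $\log\det T\le\operatorname{tr}(T-I)$ for every positive definite $T$. With (18), these inequalities give

$$\varphi(e^{-\eta R}S)-\varphi(S)=\tfrac12\log\det(Q'^\top e^{-2\eta R}Q')+\tfrac\eta2\operatorname{tr}R\le-\eta b+2k\eta^2 .$$

For an integer $t\ge2$, start from $S=I$ and take $t^2$ such steps with $\eta=1/t$, recomputing $R$ at each step. We obtain $S_t\in\mathcal C$ with

$$\|S_t\|\le e^t,\qquad\|S_t^{-1}\|\le e^t,\qquad\varphi(S_t)\le-tb+2k .$$

Write $S_t^\top S_t=e^{2tH_t}$, where $H_t\in\mathcal C$ is symmetric and $\|H_t\|\le1$.

*The limit.* Diagonalize $H_t=O_t\operatorname{diag}(h^t)\,O_t^\top$, with $O_t$ orthogonal and $h_1^t\ge\dots\ge h_k^t$. Along a subsequence, $O_t\to O$ and $h^t\to h$. The limit $H_\infty=O\operatorname{diag}(h)\,O^\top$ belongs to $\mathcal C$.

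Let $\mathcal I$ be the set of the indices $i$ such that row $i$ of $O^\top Q$ is not in the span of the preceding rows. The square submatrix $(O^\top Q)_{\mathcal I}$ formed by these rows is non-singular. Keeping one term of the Cauchy–Binet expansion of $\det(Q^\top e^{2tH_t}Q)$, we find

$$\varphi(S_t)\ge\log\big|\det(O_t^\top Q)_{\mathcal I}\big|+t\sum_{i\in\mathcal I}h_i^t-\frac t2\sum_{i=1}^kh_i^t .$$

Dividing by $t$ and passing to the limit gives $\sum_{i\in\mathcal I}h_i-\frac12\sum_ih_i\le-b$. Equivalently,

$$\sum_{i\in\mathcal I}\frac{1+h_i}2+\sum_{i\notin\mathcal I}\frac{1-h_i}2\le2\kappa\delta.\tag{19}$$

For $\vartheta\in(-1,1)$, let $\mathcal W_\vartheta$ be the sum of the eigenspaces of $H_\infty$ with eigenvalues at most $\vartheta$. It is $\pi$-invariant. By the choice of $\mathcal I$, the dimension of $\Gamma\cap\mathcal W_\vartheta$ is the number of $i\in\mathcal I$ with $h_i\le\vartheta$. Hence

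$$\operatorname{dist}(\Gamma,\mathcal W_\vartheta)=\#\{i\in\mathcal I:h_i>\vartheta\}+\#\{i\notin\mathcal I:h_i\le\vartheta\}.$$

The average of this quantity over $\vartheta\in(-1,1)$ is the left-hand side of (19). Some $\mathcal W_\vartheta$ therefore has the required property. ∎

*Proof of Lemma 5:* Reduction modulo $p_i$ maps $\mathrm{SL}_3(\mathbb Z)$ onto $\mathrm{SL}_3(\mathbb Z/p_i\mathbb Z)$, which acts doubly transitively on the $\mu_i+1$ points of the projective plane over $\mathbb Z/p_i\mathbb Z$. Hence the representation $\pi_i$ on the real functions with zero sum is absolutely irreducible, of dimension $\mu_i$. These dimensions are distinct, so the $\pi_i$ are pairwise inequivalent.

Use the basis formed by the differences between the indicator of a point and that of a fixed base point. In this basis $\pi_i$ has integer matrices. Set

$$U_j=\operatorname{diag}\big(\pi_1(g_j),\dots,\pi_N(g_j)\big).$$

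A block diagonal change of basis makes all the $U_j$ orthogonal. It affects neither ranks nor the matrices $\Lambda$, so we work in the new basis.

Let $\Gamma=\{(v,Xv):v\in\mathbb R^M\}$, and let $g_j$ act on $\mathbb R^M\oplus\mathbb R^M$ by $U_j\oplus U_j$. The image of $\Gamma$ is the graph of $U_jXU_j^{-1}$, whose distance from $\Gamma$ is $2\operatorname{rank}(XU_j-U_jX)$. By Lemma 6 there is an invariant subspace $\mathcal W$ with

$$\operatorname{dist}(\Gamma,\mathcal W)\le4\kappa\sum_{j=1}^6\operatorname{rank}(XU_j-U_jX).$$

Identify $\mathbb R^M\oplus\mathbb R^M$ with $\bigoplus_i\mathbb R^{\mu_i}\otimes\mathbb R^2$. By Schur's lemma, $\mathcal W=\bigoplus_i\mathbb R^{\mu_i}\otimes\mathcal W_i$ for some subspaces $\mathcal W_i\subseteq\mathbb R^2$. If $(0,1)\notin\mathcal W_i$, choose $\xi_i$ so that $\mathcal W_i\subseteq\operatorname{span}\{(1,\xi_i)\}$. Otherwise set $\xi_i=0$. Let $\mathcal M\subseteq\mathbb R^M$ be the sum of the blocks of the second kind.

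The subspace $0\oplus\mathcal M$ lies in $\mathcal W$ and meets $\Gamma$ trivially, so

$$\dim\mathcal M\le\dim\mathcal W-\dim(\Gamma\cap\mathcal W).$$

The subspace $\{v:(v,Xv)\in\mathcal W\}$ has codimension $\dim\Gamma-\dim(\Gamma\cap\mathcal W)$ in $\mathbb R^M$, and $X-\Lambda$ maps it into $\mathcal M$. Adding these two quantities gives $\operatorname{rank}(X-\Lambda)\le\operatorname{dist}(\Gamma,\mathcal W)$. ∎
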